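\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,array}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=2.5em}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}

\title{\textbf{Level-Dependent Ambiguity without Risk Independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Ozbek2026a} characterizes Choquet evaluation with a capacity indexed by
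the act's own certainty equivalent. The theorem assumes expected utility under
risk, finitely many states, a compact utility range, the strict part of
comonotonic betweenness, and a boundary axiom. It specifies the admissible
capacities through a unique-root requirement. This paper drops all five
assumptions and solves that requirement. On an arbitrary state space, it
classifies the continuous monotone weak orders on finite-valued
Anscombe--Aumann acts that are neutral to mixing indifferent comonotonic acts.
There are exactly two kinds. If lotteries are ranked by expected utility, acts
are evaluated by a unique right-continuous family of capacities, subject to
explicit inequalities on pairs of nested events. Otherwise acts are evaluated
by a Sugeno integral, apart from an exactly described freedom on the two tails
of the utility order. Expected utility under risk therefore follows from the
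other axioms once bets on one event lie strictly between their prizes. When
utility ranges over the whole line, the capacities must be nonincreasing in the
level, so ambiguity aversion cannot fall as utility rises.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Experiments give two reasons to weaken the independence axiom. Attitudes toward
ambiguity change as subjects become better off \citep{BaillonPlacido2019}, and
choices among objective lotteries display the Allais paradox. Betweenness
\citep{Dekel1986,Chew1989} is a natural response to both, since it keeps
indifference surfaces flat without requiring them to be parallel.

The benchmark for such a theory is \citet{Schmeidler1989}. On an arbitrary
state space, his comonotonic independence axiom delivers both an affine utility
over lotteries and a capacity over events. \citet{Ozbek2026a} replaces that
axiom by comonotonic betweenness and obtains capacities $\nu_v$ such that the
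certainty equivalent of a utility profile $x$ solves $C_{\nu_v}(x)=v$, where
$C$ denotes the Choquet integral. His result starts from a given affine utility
with range $[0,1]$, has finitely many states, and requires every act other than
the two extreme constants to have an interior certainty equivalent. A family
counts as admissible if it is continuous and the equation has exactly one root
for each such act, and a Lipschitz bound is offered as a sufficient condition.
Two questions remain. What does the mixture axiom imply without the auxiliary
assumptions? And which families of capacities actually occur?

This paper answers both. It assumes a continuous weak order, statewise
monotonicity, and only the indifference half of comonotonic betweenness.
Theorem \ref{thm:main} lists all preferences with these properties. In the
first case lotteries are ranked by expected utility, and the certainty
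equivalent of $x$ is
\[
    V(x)=\sup\{v:C_{\nu_v}(x)>v\}
\]
for a unique family of capacities, which may jump downward. In the second case
lotteries violate independence, and uncertainty is aggregated ordinally, by a
Sugeno integral. Departures from that integral are confined to the top and
bottom ranges of levels on which the ranking of lotteries is linear, and the
theorem describes them exactly. Theorem \ref{thm:explicit} gives necessary and
sufficient inequalities for a family to occur, for every utility range.

Three implications follow. First, adding the strict half of betweenness gives
the full betweenness counterpart of Schmeidler's theorem, with Ozbek's theorem
as a special case. Second, the affine utility is essentially a conclusion of
the model. If bets on a single event always lie strictly between their prizes,
the decision maker must satisfy independence on lotteries. In particular,
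Ozbek's remaining axioms, stated for acts with lottery outcomes, already imply
his calibration. Third, the utility range matters for behavior. If it is the
whole line, event weights can only fall as the level rises, so the model
accommodates decreasing ambiguity aversion only when utility has a bound.

Section \ref{sec:framework} sets out the framework and Section
\ref{sec:representation} the two theorems. Section \ref{sec:benchmarks} adds
strict betweenness. Section \ref{sec:implications} draws the implications,
Section \ref{sec:related} discusses earlier work, and Section
\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{Framework}
\label{sec:framework}

Let $S$ be a nonempty set with an algebra $\Sigma$ of events. Let $Z$ be a
convex subset of a real vector space, such as a set of lotteries
\citep{AnscombeAumann1963}. An \emph{act} is a measurable map $f:S\to Z$ with
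finitely many values, and $\F$ is the set of acts. Mixtures are taken state by
state, and consequences are identified with constant acts. The \emph{bet} $pAq$
pays $p$ on the event $A$ and $q$ elsewhere.

The primitive is a relation $\succeq$ on $\F$. Acts $f,g$ are
\emph{comonotonic} if there are no states $s,s'$ with $f(s)\succ f(s')$ and
$g(s')\succ g(s)$. Since the ranking of consequences need not be linear, a
mixture of comonotonic acts need not be comonotonic with them.

For a nondegenerate interval $I\subseteq\R$ with interior $I^\circ$, let $X_I$
be the set of finite-valued measurable \emph{profiles} $x:S\to I$. A
\emph{capacity} is a monotone map $\nu:\Sigma\to[0,1]$ with
$\nu(\varnothing)=0$ and $\nu(S)=1$. Its Choquet integral is
\[
    C_\nu(x):=\min x+\int_{\min x}^{\max x}\nu(\{x>t\})\,dt .
\]
It is monotone, $1$-Lipschitz in the sup norm, and affine on comonotonic
mixtures, and it commutes with increasing affine maps. The formula also shows
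that, if $\nu(E)=1$, then
\begin{equation}
    x=y\text{ on }E\quad\text{and}\quad x,y\leq\min_E x\text{ off }E
    \quad\Longrightarrow\quad C_\nu(x)=C_\nu(y).
    \label{eq:full-weight}
\end{equation}

\section{Representation}
\label{sec:representation}

The classification uses three axioms.

\begin{axiom}[Continuous weak order]
\label{ax:order}
The relation $\succeq$ is complete and transitive, and $f\succ g$ for some
$f,g$. For all $f,g,h\in\F$, the sets
$\{\lambda\in[0,1]:\lambda f+(1-\lambda)g\succeq h\}$ and
$\{\lambda\in[0,1]:h\succeq\lambda f+(1-\lambda)g\}$ are closed.
\end{axiom}

\begin{axiom}[Statewise monotonicity]
\label{ax:monotone}
If $f(s)\succeq g(s)$ for all $s$, then $f\succeq g$.
\end{axiom}

\begin{axiom}[Comonotonic neutrality]
\label{ax:neutral}
If $f,g$ are comonotonic and $f\sim g$, then $\lambda f+(1-\lambda)g\sim f$ for
all $\lambda\in(0,1)$.
\end{axiom}

A \emph{risk preference} is a relation on $Z$ that satisfies Axioms
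\ref{ax:order} and \ref{ax:neutral} for constant acts. It is \emph{linear} if
an affine function represents it. Its indifference classes, called
\emph{levels}, form an ordered set $L$. Let $L^\circ$ be the set of
\emph{interior} levels, those that are neither best nor worst. Let $\bar L$ be
$L$ with a least and a greatest element added where they are missing. Under the
axioms each act $f$ has a level $[f]$ (Lemma \ref{lem:levels}). A level written
in a comparison or as a prize stands for any of its members.

The first kind of representation uses a capacity at each level.

\begin{definition}
\label{def:admissible}
A family of capacities $\{\nu_v:v\in I^\circ\}$ is \emph{admissible} on $I$ if
$v\mapsto\nu_v(A)$ is right-continuous for every event $A$ and, for all $v<w$
in $I^\circ$ and $x\in X_I$,
\begin{equation}
    C_{\nu_w}(x)\geq w\quad\Longrightarrow\quad C_{\nu_v}(x)>v.
    \label{eq:no-crossing}
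\end{equation}
Its \emph{implicit Choquet functional} is
\begin{equation}
    V_\nu(x):=\sup\{v\in I^\circ:C_{\nu_v}(x)>v\},
    \qquad \sup\varnothing:=\inf I.
    \label{eq:V}
\end{equation}
\end{definition}

The second kind is ordinal. An \emph{ordinal capacity} is a monotone map
$m:\Sigma\to\bar L$ with $m(\varnothing)=\min\bar L$ and $m(S)=\max\bar L$. Its
Sugeno integral is
\[
    Q_m(f):=\max_{s\in S}\min\bigl\{[f(s)],\,m(\{f\succeq f(s)\})\bigr\}\in L.
\]
It depends only on the levels of the consequences of $f$. For every $v\in L$,
\begin{equation}
    Q_m(f)>v\iff m(\{f\succ v\})>v,
    \qquad
    Q_m(f)<v\iff m(\{f\succeq v\})<v.
    \label{eq:sugeno}
\end{equation}

A nonlinear risk preference may still be linear among very good or very bad
lotteries. Say that an affine $u:Z\to\R$ \emph{supports} a level $v$ if, for
some number $t$ and all $p\in Z$,
\[
    p\succ v\iff u(p)>t,\qquad p\prec v\iff u(p)<t.
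\]
The \emph{upper tail} $T^+$ is the union of those rays $\{v\in L:v>v'\}$, with
$v'\in L$, whose levels are all supported by one affine function. The
\emph{lower tail} $T^-$ is defined symmetrically, and the \emph{band} is
$J:=L\setminus(T^+\cup T^-)$.

For a nonlinear risk preference, $J$ is a nonempty interval between the two
tails (Lemma \ref{lem:tails}). If $T^+\neq\varnothing$, then $J$ has a greatest
element $b$, and an affine function $u^+$ identifies the levels $v\geq b$ with
a real interval $I^+$. Under this identification,
\[
    (f\vee b)(s):=\max\{[f(s)],b\}=\max\{u^+(f(s)),b\}
\]
defines a profile in $X_{I^+}$. If $T^-\neq\varnothing$, define $a:=\min J$,
$u^-$, $I^-$ and $f\wedge a$ symmetrically. Statements about an empty tail are
to be omitted throughout.

\begin{definition}
\label{def:sugeno-model}
A \emph{Sugeno model} for a nonlinear risk preference consists of an ordinal
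capacity $m$ and implicit Choquet functionals $V^+$ on $I^+$ and $V^-$ on $I^-$
such that, for every event $A$,
\begin{equation}
    V^+(tAb)=Q_m(tAb)\quad(t\in I^+),
    \qquad
    V^-(aAt)=Q_m(aAt)\quad(t\in I^-).
    \label{eq:compatible}
\end{equation}
Its value is
\[
    W(f):=
    \begin{cases}
        V^+(f\vee b),& Q_m(f)\in T^+,\\
        Q_m(f),& Q_m(f)\in J,\\
        V^-(f\wedge a),& Q_m(f)\in T^-.
    \end{cases}
\]
\end{definition}

The main result says that these two constructions exhaust the axioms.

\begin{theorem}
\label{thm:main}
A relation $\succeq$ on $\F$ satisfies Axioms \ref{ax:order}--\ref{ax:neutral}
if and only if one of the following mutually exclusive statements holds.
\begin{enumerate}
    \item \emph{Choquet case.} There are a nonconstant affine $u:Z\to\R$ and an
    admissible family on $I=u(Z)$ such that $f\mapsto V_\nu(u\circ f)$
    represents $\succeq$.
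    \item \emph{Sugeno case.} There are a nonlinear risk preference and a
    Sugeno model for it whose value $W$ represents $\succeq$.
\end{enumerate}
In the Choquet case, $u$ is unique up to a positive affine transformation, the
family is unique given $u$, and
\begin{equation}
    V_\nu(x)>v\iff C_{\nu_v}(x)>v
    \qquad(x\in X_I,\ v\in I^\circ).
    \label{eq:threshold}
\end{equation}
In the Sugeno case, the risk preference is the restriction of $\succeq$ to $Z$,
and $m$, $V^+$ and $V^-$ are unique as maps into levels.
\end{theorem}

Condition \eqref{eq:no-crossing} ranges over all profiles. The next theorem
replaces it by inequalities on the event weights themselves.

\begin{theorem}
\label{thm:explicit}
A family of capacities satisfies \eqref{eq:no-crossing} if and only if it does
so for profiles with at most three values. Explicitly, \eqref{eq:no-crossing}
is equivalent to the following conditions, required for all events and all
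$v<w$ in $I^\circ$.
\begin{enumerate}
    \item If $I=[0,1]$: \textup{(a)} $\nu_w(A)\geq w$ implies $\nu_v(A)>v$; and
    \textup{(b)} for $A\subseteq B$, the ratio
    \[
        R_{A,B}(v):=\frac{\nu_v(B)-v}{v-\nu_v(A)}
    \]
    is strictly decreasing on $\{v:\nu_v(A)<v<\nu_v(B)\}$.
    \item If $I=(0,\infty)$: $\nu_v(A)/v\geq\nu_w(A)/w$. If $I=[0,\infty)$: the
    same inequality, strict whenever $\nu_w(A)>0$.
    \item If $I=\R$: $\nu_v(A)\geq\nu_w(A)$.
    \item For any $I$: the conditions in \textup{(i)} hold on every
    nondegenerate compact subinterval of $I$, after rescaling it to $[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:three}
Three values cannot be replaced by two. Take three states and $I=[0,1]$, and
let $\nu_v$ equal $v^2$ on singletons and $2v-v^2$ on pairs. On each chain
$\{\varnothing,A,S\}$, condition (a) holds and the relevant ratios are among
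$1-v$, $1/v$ and $(1-v)/v$. By the proof of Theorem \ref{thm:explicit}, no
two-valued profile violates \eqref{eq:no-crossing}. Yet $x=(1,\frac12,0)$ has
$C_{\nu_v}(x)=v$ for every $v$.
\end{remark}

\begin{remark}
\label{rem:tails}
Let $\nu^+$ be the family of $V^+$. By \eqref{eq:threshold}, the first
condition in \eqref{eq:compatible} says that
\[
    \nu^+_v(A)=1\quad\text{if }v<m(A),
    \qquad
    \nu^+_v(A)\leq\frac{v-b}{\sup I^+-b}\quad\text{if }v\geq m(A).
\]
The second condition is its mirror image. On either tail, the family equal to
$1$ for $v<m(A)$ and to $0$ otherwise is admissible and gives $Q_m$. Thus every
Sugeno integral, over every nonlinear risk preference, satisfies the axioms. If
each tail is empty or unbounded in utility, there is no other possibility.

Bounded tails do allow more. Rank $Z=[0,2]$ by $\min\{p,1\}$, so that
$T^-=[0,1)$ and $J=\{1\}$. With two states, take $m(A)=1$ and
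$\nu^-_v(A)=\sqrt v$ for both singletons $A$. This is a Sugeno model, and for
$0<t<1$ it has $W(tA0)=t^2$, whereas $Q_m(tA0)=t$.
\end{remark}

\paragraph{Proof sketch.}
When the risk preference is linear, the profiles ranked by a fixed chain of
events form a convex set. At each level this set splits into two convex pieces,
which a hyperplane separates. Following \citet{Ozbek2026a}, bets show that the
hyperplanes of different chains come from one capacity.

The main work is the nonlinear case. Fix a level $v$ and an event $A$, and
consider the bets $pAq$ with $p\succeq v\succeq q$. These still form a convex
comonotonic set. If both prizes matter for the comparison with $v$, that
comparison is governed by a weighted average of one affine function of the
prizes. Then either every gain can be offset by some loss, or every loss can be
offset by some gain. Monotonicity forces the affine function to represent the
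risk preference on the whole of the corresponding side of $v$, so $v$ lies in a
tail. Hence at most one prize matters at each level of the band, and this
produces the Sugeno integral. The same argument shows that a tail cannot trade
off prizes against consequences in the band, which gives \eqref{eq:compatible}.

\section{Benchmark restrictions}
\label{sec:benchmarks}

A constant family gives Choquet expected utility. A family with values in
$\{0,1\}$ gives a Sugeno integral of utility profiles. To locate the model of
\citet{Ozbek2026a}, add the other half of his mixture axiom.

\begin{axiom}[Strict comonotonic betweenness]
\label{ax:strict}
If $f,g$ are comonotonic and $f\succ g$, then
$f\succ\lambda f+(1-\lambda)g\succ g$ for all $\lambda\in(0,1)$.
\end{axiom}

\begin{proposition}
\label{prop:strict}
Suppose Axioms \ref{ax:order}--\ref{ax:neutral} hold.
\begin{enumerate}
    \item In the Choquet case, Axiom \ref{ax:strict} holds if and only if, for
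    every event $A$, the map $v\mapsto\nu_v(A)$ is continuous and the following
    endpoint conditions hold.
    \begin{itemize}
        \item If $I$ has a minimum $\ell$, then either $V_\nu(tA\ell)=\ell$ for
        all $t\in I$, or $\nu_v(A)/(v-\ell)\to\infty$ as $v\downarrow\ell$.
        \item If $I$ has a maximum $k$, then either $V_\nu(kAt)=k$ for all
        $t\in I$, or $(1-\nu_v(A))/(k-v)\to\infty$ as $v\uparrow k$.
    \end{itemize}
    \item In the Sugeno case, Axiom \ref{ax:strict} holds if and only if it
    holds for constant acts, it holds for the orders represented by $V^+$ and
    $V^-$, and $m$ takes only the values $\min\bar L$ and $\max\bar L$.
\end{enumerate}
\end{proposition}

With a two-valued $m$, the integral $Q_m(f)$ is a quantile: it is the highest
level that $f$ guarantees on some event of maximal capacity. Figure
\ref{fig:classes} summarizes the classification.

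\begin{figure}[htbp]
\centering
\begin{tabular}{>{\raggedright\arraybackslash}p{0.2\textwidth}
                >{\centering\arraybackslash}p{0.32\textwidth}
                >{\centering\arraybackslash}p{0.34\textwidth}}
\toprule
\textbf{Risk preference} & \textbf{Axioms 1--3} & \textbf{Axioms 1--4}\\
\midrule
Linear & Right-continuous family $\nu_v$
& Continuous family $\nu_v$, with endpoint conditions\\
\addlinespace
Nonlinear & Sugeno integral, with Choquet tails
& Quantile, with Choquet tails\\
\bottomrule
\end{tabular}
\caption{The preferences allowed by neutrality and by betweenness}
\label{fig:classes}
\end{figure}

Ozbek's class lies in the upper right cell. His boundary axiom excludes the
first alternative in each endpoint condition for nontrivial events, and his
families can now be listed.

\begin{corollary}
\label{cor:ozbek}
Let $S$ be finite, $\Sigma=2^S$ and $I=[0,1]$. For a continuous family of
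capacities, the following are equivalent:
\begin{enumerate}
    \item for each $x\neq\mathbf0,\1$, the equation $C_{\nu_v}(x)=v$ has
    exactly one root in $(0,1)$;
    \item conditions \textup{(a)} and \textup{(b)} of Theorem
    \ref{thm:explicit} hold and, for each $A\neq\varnothing,S$,
    \[
        \lim_{v\downarrow0}\frac{\nu_v(A)}{v}
        =\lim_{v\uparrow1}\frac{1-\nu_v(A)}{1-v}=\infty .
    \]
\end{enumerate}
\end{corollary}

\section{Ambiguity implications}
\label{sec:implications}

\subsection{Expected utility under risk as a consequence}

In the Sugeno case, fix any $j\in J$. Condition \eqref{eq:compatible} implies
that
\begin{equation}
    [pAq]=\operatorname{median}\{[p],[q],m(A)\}
    \qquad\text{whenever }p\succeq j\succeq q.
    \label{eq:median}
\end{equation}
Such bets involve no tradeoff between the two prizes. Mild evidence of a
tradeoff therefore rules out the entire case.

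\begin{corollary}
\label{cor:eu}
Under Axioms \ref{ax:order}--\ref{ax:neutral}, each of the following conditions
implies that the risk preference is linear:
\begin{enumerate}
    \item for some event $A$, $p\succ pAq\succ q$ whenever $p\succ q$;
    \item Axiom \ref{ax:strict} holds, there are a best consequence
    $\overline p$ and a worst consequence $\underline p$, and
    $\overline p\succ\overline pA\underline p\succ\underline p$ for some event
    $A$.
\end{enumerate}
\end{corollary}

The last requirement in (ii) is one instance of Ozbek's boundary axiom. His
affine calibration is thus redundant when his other axioms are imposed on acts
with lottery outcomes. The corollary also limits the scope of the approach: a
monotone, comonotonically neutral decision maker who meets either condition
cannot display the Allais paradox.

\subsection{Cross-level changes in ambiguity aversion}

Ambiguity aversion decreases with utility, in the weak sense, if adding a sure
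amount of utility raises the certainty equivalent by at least that amount. On
an unrestricted utility range, the axioms give the opposite inequality.

\begin{corollary}
\label{cor:shift}
In the Choquet case with $I=\R$,
\[
    V_\nu(x+t\1)\leq V_\nu(x)+t\qquad\text{for all }x\in X_I\text{ and }t\geq0.
\]
Equality holds for all $x$ and $t$ if and only if the family is constant.
\end{corollary}

With a utility bound, weights can rise, and Theorem \ref{thm:explicit} gives
the exact limit. On $(0,\infty)$, for instance, they can grow at most in
proportion to $v$. These are statements about shifts in utility. Shifts in
money also involve the curvature of utility \citep{CMM2022}.

\subsection{Scope}

Theorem \ref{thm:main} concerns finite-valued acts, and it uses mixture
continuity where Schmeidler uses an Archimedean axiom. In the Choquet case, no
further condition is needed to evaluate bounded acts.

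\begin{remark}
\label{rem:bounded}
Let $\Sigma$ be a $\sigma$-algebra. Formula \eqref{eq:V} extends $V_\nu$ to all
measurable functions with values in a compact subinterval of $I$. The extension
is monotone, continuous in the sup norm, and comonotonically neutral.
\end{remark}

\section{Related literature}
\label{sec:related}

\subsection{Implicit and betweenness representations}

The closest work is \citet{Ozbek2026a}. The level-indexed capacity, its
threshold form, and its identification by bets are his. The additions here are
the Sugeno case and the proof that no third case exists, the removal of the
auxiliary assumptions, and the solution of the admissibility condition. His
subsequent model of implicit smooth ambiguity \citep{Ozbek2026b} also assumes
independence on lotteries.

Representing each indifference surface by its own hyperplane goes back to
\citet{Dekel1986} and \citet{Chew1989}. \citet{ChewEpstein1989}, as corrected
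by \citet{ChewEpsteinWakker1993}, combine this idea with rank dependence under
risk. \citet{Payro2025} develops it on mixture spaces and treats uncertainty
with betweenness imposed on all pairs of acts; no priority is claimed here for
that additive case. Other implicit models of uncertainty include
\citet{GrantKajiiPolak2000} and \citet{GrantRoordaYang2025}. The term
comonotonic neutrality follows \citet{PayroTakeokaXia2026}, where it yields a
fixed capacity in combination with weak certainty independence. That statewise
monotonicity is a substantive separability assumption is stressed by
\citet{Bommier2017} and \citet{TrautmannWakker2018}.

Monotone ratios of the kind in Theorem \ref{thm:explicit} are the known
criterion for uniqueness of implicitly defined means and estimators
\citep{Pales1982,BarczyPales2022}. Here that idea is applied to nested events.

\subsection{Sugeno integrals and level-dependent risk measures}

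The ordinal integral is due to \citet{Sugeno1974}. It has been axiomatized
through lattice operations on acts by \citet{DuboisPradeSabbadin1998} and
\citet{ChateauneufGrabischRico2008}. Its two-valued case has been characterized
by ordinal invariance properties \citep{Chambers2007,Assa2026}. In Theorem
\ref{thm:main} it arises without any ordinal axiom, from the failure of
independence on lotteries.

Functionals of the form \eqref{eq:V} also appear in risk measurement. Examples
with monotone level dependence are found among the Lambda quantiles of
\citet{FrittelliMaggisPeri2014}, their versions under ambiguity
\citep{LiuSchied2025}, and Lambda expected shortfall \citep{Bellini2025}.
Proposition \ref{prop:choquet} and Theorem \ref{thm:explicit}(iii) characterize
the whole class of functionals generated by nonincreasing families on $\R$.

\section{Conclusion}
\label{sec:conclusion}

Continuity, monotonicity and comonotonic neutrality leave two possibilities.
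Either lotteries are ranked by expected utility and events receive
level-dependent Choquet weights, or uncertainty is aggregated by a Sugeno
integral outside the linear tails of the risk preference. In both cases the
parameters are unique and their range is known exactly. Accommodating the
Allais paradox together with ordinary tradeoffs across states requires giving
up one of the three axioms.

\appendix

\section{Auxiliary results for the representation theorem}
\label{app:auxiliary}

The axioms are unchanged when $\succeq$ is reversed. An argument
\emph{by reversal} applies an established statement to the reversed relation.
Results about preferences satisfying Axioms \ref{ax:order}--\ref{ax:neutral}
also apply to risk preferences, by taking a single state.

\subsection{Levels and separation}

\begin{lemma}
\label{lem:levels}
Suppose Axioms \ref{ax:order}--\ref{ax:neutral} hold.
\begin{enumerate}
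    \item Every act has a level, and $\lambda\mapsto[\lambda f+(1-\lambda)g]$
    is continuous in the order topology. The order $L$ is connected, hence
    dense, and every subset has a supremum and an infimum in $\bar L$.
    \item In a convex set of pairwise comonotonic acts, the level of a mixture
    lies weakly between the levels of its components.
    \item If $c\in Z$ and $f\succeq c$, then $\lambda f+(1-\lambda)c\succeq c$
    for all $\lambda\in[0,1]$. The same holds with $\preceq$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\succeq h\succeq g$, the two closed sets in Axiom \ref{ax:order} are
nonempty and cover $[0,1]$. So some mixture of $f$ and $g$ is indifferent to
$h$. By Axiom \ref{ax:monotone}, an act lies between its worst and best
consequences, and therefore has a level. Continuity restates Axiom
\ref{ax:order}. Any two levels are joined by a continuous path, so $L$ is
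connected. This proves (i).

For (ii), let $f\succeq g$ and suppose a mixture $h$ has $h\succ f$. Some $h'$
on the segment from $h$ to $g$ is indifferent to $f$. Then $h$ is a mixture of
the comonotonic acts $f$ and $h'$, contrary to Axiom \ref{ax:neutral}. The
other bound follows by reversal.

For (iii), suppose $f\succeq c$ and a mixture $h$ of the two has $h\prec c$.
Some $h'$ on the segment from $h$ to $f$ is indifferent to $c$. Then $h$ is a
mixture of $h'$ and $c$. A constant is comonotonic with every act, so Axiom
\ref{ax:neutral} is again contradicted.
\end{proof}

Let $K$ be convex and $B\subseteq K$. Call $x\in B$ an \emph{inner point} of
$B$ if, for each $y\in K$, we have $(1-t)x+ty\in B$ for all small $t>0$.

\begin{lemma}
\label{lem:separation}
Let $K$ be convex and $\varnothing\neq P\subseteq K$. Suppose $P$ and
$K\setminus P$ are convex, every point of $P$ is inner, and $K\setminus P$ has
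an inner point. Then $P=\{\phi>0\}$ for an affine $\phi:K\to\R$. This function
is unique up to a positive factor and is negative at every inner point of
$K\setminus P$.
\end{lemma}

\begin{proof}
Fix $x_1\in P$ and an inner point $x_0$ of $K\setminus P$. Let $F\subseteq K$
be a polytope containing both. Separation in the affine hull of $F$ gives a
nonconstant affine $\phi_F$ that is nonnegative on $F\cap P$ and nonpositive on
$F\setminus P$.

Suppose $\phi_F(x_0)=0$. Since $x_0$ is inner, $\phi_F\leq0$ on all of $F$.
Then $\phi_F(x_1)=0$, and since $x_1$ is inner, $\phi_F\geq0$ on $F$. This
contradicts nonconstancy. So we may normalize $\phi_F(x_0)=-1$. Moving slightly
from any $x\in F\cap P$ toward $x_0$ shows that $\phi_F(x)>0$. Hence
$F\cap P=\{\phi_F>0\}$.

The set $P$ determines this function. For $x\in P$, the point where the segment
from $x_0$ to $x$ enters $P$ is a zero, which fixes the value at $x$. For
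$x\notin P$, the point where the segment from $x_1$ to $x$ leaves $P$ does the
same. The functions $\phi_F$ therefore agree and define $\phi$. Finally, any
affine function with positive set $P$ is negative at each inner point of
$K\setminus P$, as one sees by moving toward $x_1$. This also gives uniqueness.
\end{proof}

For $v\in L^\circ$, the two lemmas give an affine $u_v:Z\to\R$ such that
$p\succ v$ if and only if $u_v(p)>0$, and $u_v(p)<0$ whenever $p\prec v$. In
particular, $u_v(p)=0$ implies $p\sim v$. Fix $d\prec v\prec e$. The point $c$
of the segment from $d$ to $e$ with $u_v(c)=0$ is the \emph{anchor} of $v$.

\begin{lemma}
\label{lem:anchor}
Suppose Axioms \ref{ax:order}--\ref{ax:neutral} hold, and let $c$ be the anchor
of $v\in L^\circ$. For every act $f$ and $\lambda\in(0,1)$, we have $f\succ v$
if and only if $\lambda f+(1-\lambda)c\succ v$.
\end{lemma}

\begin{proof}
If $f\preceq v$, use Lemma \ref{lem:levels}(iii). Let $f\succ v$. For small
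$\delta>0$ put $\lambda':=\lambda/(1-\delta)$ and
\[
    f':=(1-\delta)f+\delta d,
    \qquad
    c':=c+\frac{\lambda'\delta}{1-\lambda'}(c-d).
\]
Then $\lambda f+(1-\lambda)c=\lambda'f'+(1-\lambda')c'$. The point $c'$ lies
strictly between $c$ and $e$, so $c'\succ v$. As $\delta\to0$, we have
$[f']\to[f]>v$ and $[c']\to v$. Thus $f'\succeq c'$ for small $\delta$, and
Lemma \ref{lem:levels}(iii) gives
$\lambda'f'+(1-\lambda')c'\succeq c'\succ v$.
\end{proof}

\subsection{Implicit Choquet functionals}

\begin{proposition}
\label{prop:choquet}
A map $V:X_I\to I$ is an implicit Choquet functional if and only if it is
monotone, is continuous along segments, satisfies $V(t\1)=t$, and is constant
on the segment between any comonotonic $x,y$ with $V(x)=V(y)$. In that case the
admissible family is unique, $V$ is continuous in the sup norm, and
\eqref{eq:threshold} holds. Moreover, the left limits $\nu_{v-}\geq\nu_v$
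exist, and
\begin{equation}
    V(x)<v\iff C_{\nu_{v-}}(x)<v\qquad(v\in I^\circ).
    \label{eq:left-threshold}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: properties of $V_\nu$.}
Let $V=V_\nu$ for an admissible family. It is monotone and satisfies
$V(t\1)=t$. If $V(x)>v$, then $C_{\nu_v}(x)>v$ by \eqref{eq:no-crossing}. The
converse follows from right-continuity. This proves \eqref{eq:threshold}, so
$\{V>v\}$ is open in the sup norm.

If $V(x)<w$, choose $V(x)<v<v'<w$. Then $C_{\nu_v}(x)\leq v$, so
$C_{\nu_{v'}}(x)<v'$ by \eqref{eq:no-crossing}. The last inequality persists
near $x$ and gives $V\leq v'<w$ there. Hence $V$ is continuous. By
\eqref{eq:threshold}, both $\{V>v\}$ and $\{V\leq v\}$ are closed under
comonotonic mixtures for each interior $v$. This gives the last property.

\emph{Step 2: construction of the capacities.}
Now let $V$ have the four properties. It defines a preference satisfying Axioms
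\ref{ax:order}--\ref{ax:neutral} with $Z=I$. Fix $v\in I^\circ$. For a finite
chain $\mathcal C$ of events containing $\varnothing$ and $S$, let
$K_{\mathcal C}$ be the set of profiles whose upper level sets all belong to
$\mathcal C$. This set is convex, and its members are pairwise comonotonic.
Lemmas \ref{lem:levels} and \ref{lem:separation} give a unique affine
$\phi_{\mathcal C}$ on it with positive set $\{V>v\}$ and with
$\phi_{\mathcal C}(t\1)=t-v$.

For $\mathcal C=\{\varnothing,A,S\}$, this function has the form
\[
    t\1+t'\1_A\longmapsto t-v+t'\nu_v(A)\qquad(t'\geq0),
\]
which defines $\nu_v(A)$, with $\nu_v(\varnothing)=0$ and $\nu_v(S)=1$. By
uniqueness, $\phi_{\mathcal C}$ restricts to this function for every chain
containing $A$. Each $x\in K_{\mathcal C}$ is a convex combination of the bets
$(\max x)A(\min x)$ with $A\in\mathcal C$. Therefore
$\phi_{\mathcal C}(x)=C_{\nu_v}(x)-v$, where the Choquet formula is applied to
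the set function $\nu_v$. Thus \eqref{eq:threshold} holds for $V$, and $V$ is
given by \eqref{eq:V}.

For $r\in\R$ and $\varepsilon>0$ small enough, consider the test profile
\begin{equation}
    x_{A,r}:=v\1+\varepsilon(\1_A-r\1),
    \qquad
    C_\mu(x_{A,r})=v+\varepsilon(\mu(A)-r).
    \label{eq:test}
\end{equation}
Then $V(x_{A,r})>v$ if and only if $r<\nu_v(A)$. So $V$ determines $\nu_v$, and
monotonicity of $V$ makes $\nu_v$ a capacity.

\emph{Step 3: admissibility.}
Suppose $v<w$ and $C_{\nu_w}(x)\geq w$. Every proper mixture of $x$ with a
constant above $w$ has $V>w$. Continuity gives $V(x)\geq w>v$, which proves
\eqref{eq:no-crossing}.

Let $\beta$ be a limit point of $\nu_w(A)$ as $w\downarrow v$. If $r<\beta$,
then $C_{\nu_w}(x_{A,r})>w$ for some $w>v$, so $V(x_{A,r})>v$ and $r<\nu_v(A)$.
If $r<\nu_v(A)$, then $V(x_{A,r})>w$ for all $w$ near $v$, so $r\leq\beta$.
Hence $\beta=\nu_v(A)$, and the family is right-continuous.

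\emph{Step 4: left limits.}
Apply Step 2 to $x\mapsto-V(-x)$ and pass to the conjugate capacities
$A\mapsto1-\mu(A^c)$. This gives capacities $\nu'_v$ with $V(x)<v$ if and only
if $C_{\nu'_v}(x)<v$. The test profiles show that $\nu'_v\geq\nu_v$. Let
$\beta$ be a limit point of $\nu_w(A)$ as $w\uparrow v$. If $r<\beta$, then
$V(x_{A,r})>w$ along a sequence $w\uparrow v$, so $r\leq\nu'_v(A)$. If
$r>\beta$, then $V(x_{A,r})\leq w$ for some $w<v$, so $r>\nu'_v(A)$. Hence
$\beta=\nu'_v(A)$.
\end{proof}

\subsection{Nonlinear risk preferences}

\begin{lemma}
\label{lem:tails}
For a nonlinear risk preference, the tails are disjoint and $J$ is a nonempty
interval. If $T^+\neq\varnothing$, then $b:=\max J$ exists, and there are an
affine $u^+$ and a number $\beta$ with the following properties:
\begin{enumerate}
    \item $p\succ b$ if and only if $u^+(p)>\beta$;
    \item $u^+$ represents the risk preference on $Z^+:=\{u^+\geq\beta\}$;
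    \item the levels of the members of $Z^+$ are exactly the levels $v\geq b$.
\end{enumerate}
The symmetric statements hold for $T^-$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:separation}, two affine functions that support the same
interior level differ by a positive affine transformation. So one function
$u^+$ supports all of $T^+$, and one function $u^-$ supports all of $T^-$. The
set $T^+$ is an open upper set, and $T^-$ is an open lower set.

If the tails meet, they share an interior level and cover $L$, so one function
supports every level. If they are disjoint and cover $L$, connectedness makes
one of them equal to $L$, with the same conclusion. A function supporting every
level represents the risk preference, so neither case occurs. Thus $J$ is a
nonempty closed interval, and $b$ exists when $T^+\neq\varnothing$.

Put $\beta:=\inf\{u^+(p):p\succ b\}$. If $q\preceq b$, then $u^+(q)\leq\beta$,
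so $\beta$ is finite. If $p\succ b$, then $u^+(p)>\beta$ by density. This
proves (i). The value $\beta$ is attained on the segment between such $q$ and
$p$. If $u^+(q)=\beta$, every proper mixture of $q$ with $p$ is above $b$, so
$q\sim b$ by continuity. Since $u^+$ supports all levels above $b$, (ii) and
(iii) follow.
\end{proof}

As in the text, we identify $b$ with $\beta$ and set $I^+:=u^+(Z^+)$. For the
next two lemmas, assume Axioms \ref{ax:order}--\ref{ax:neutral}. Call an event
$A$ \emph{decisive} at $v\in L^\circ$ if $pAq\succ v$ for all $p\succ v$ and
all $q$. Call it \emph{negligible} at $v$ if $pAq\preceq v$ for all $p$ and all
$q\preceq v$.

\begin{lemma}
\label{lem:bets}
If $A$ is neither decisive nor negligible at $v\in L^\circ$, there is
$\alpha\in(0,1)$ such that, whenever $u_v(p)\geq0\geq u_v(q)$,
\[
    pAq\succ v\iff\alpha u_v(p)+(1-\alpha)u_v(q)>0.
\]
\end{lemma}

\begin{proof}
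Write $u=u_v$, and let $c$ be the anchor, between $d\prec v$ and $e\succ v$.
Put $K:=\{u\geq0\}\times\{u\leq0\}$ and $P:=\{(p,q)\in K:pAq\succ v\}$. Pairs
in $K$ satisfy $p\succeq v\succeq q$, so the corresponding bets are pairwise
comonotonic. By Lemma \ref{lem:levels}, $P$ and $K\setminus P$ are convex, and
all points of $P$ are inner.

Since $A$ is not negligible, $p_1Ac\succ v$ for some $p_1\succ v$. Since $A$ is
not decisive, $p_2Aq_2\preceq v$ for some $p_2\succ v\succeq q_2$. After mixing
this bet with $c$, we may assume that $q_2$ is not a worst consequence. Choose
$v\prec p_0\prec p_2$ and $q_0\prec q_2$. By continuity and monotonicity,
$(p_0,q_0)$ is an inner point of $K\setminus P$. Lemma \ref{lem:separation}
gives an affine $\phi$ on $K$ with $P=\{\phi>0\}$.

We claim that $\phi(z,z')=0$ whenever $u(z)=u(z')=0$. Since $zAz'\sim v$, we
have $\phi(z,z')\leq0$. For $t\in(0,1)$, the consequence $p_t:=(1-t)z+tp_1$ is
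above $v$. Hence $p_t\succeq\lambda p_1+(1-\lambda)c$ for small $\lambda>0$.
Monotonicity and Lemma \ref{lem:anchor} give
\[
    p_tAz'\succeq\lambda(p_1Ac)+(1-\lambda)c\succ v.
\]
So $\phi(p_t,z')>0$, and letting $t\to0$ proves the claim.

Affinity now gives $\phi(p,q)=\phi(p,c)+\phi(c,q)$. Suppose $u(p)=u(p')>0$.
Choose $t\in(0,1)$ such that $z:=tp+(1-t)d$ and $z':=tp'+(1-t)d$ are zeros of
$u$. Then
\[
    \frac{tp+z'}{1+t}=\frac{tp'+z}{1+t},
\]
and both sides are mixtures within $\{u\geq0\}$. By the claim,
$\phi(p,c)=\phi(p',c)$. Mixing with $c$ scales $u$ and $\phi(\cdot,c)$ by the
same factor, so $\phi(p,c)=k_1u(p)$ for a constant $k_1$. The same argument
with $e$ in place of $d$ gives $\phi(c,q)=k_2u(q)$. Finally, $\phi(p_1,c)>0$
gives $k_1>0$, and then $\phi(p_2,q_2)\leq0$ gives $k_2>0$. Take
$\alpha:=k_1/(k_1+k_2)$.
\end{proof}

The next lemma is the central step. It shows that a tradeoff between prizes at
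one level forces linearity on an entire side of that level.

\begin{lemma}
\label{lem:decisive}
Suppose the risk preference is nonlinear, and let $v\in L^\circ$.
\begin{enumerate}
    \item If $v\in J$, every event is decisive or negligible at $v$.
    \item If $v\in T^+$ and $pAb\succ v$ for some $p$, then $A$ is decisive at
    $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $A$ is neither decisive nor negligible at $v$. With $u=u_v$ and
$\alpha$ from Lemma \ref{lem:bets}, define the possibly infinite numbers
\[
    \underline r:=-\frac{\alpha}{1-\alpha}\sup u<0,
    \qquad
    \overline r:=-\frac{1-\alpha}{\alpha}\inf u>0.
\]
We first show that
\begin{equation}
    u(p)<u(p'),\quad u(p)<\overline r,\quad u(p')>\underline r
    \quad\Longrightarrow\quad p\prec p'.
    \label{eq:reach}
\end{equation}
This is immediate if $u(p)\leq0<u(p')$. If $u(p)>0$, the bound
$u(p)<\overline r$ provides $q$ with $\alpha u(p)+(1-\alpha)u(q)=0$. Then
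$pAq\preceq v\prec p'Aq$, and monotonicity gives $p\prec p'$. If $u(p')\leq0$,
the bound $u(p')>\underline r$ provides $q$ with $u(q)>0$ and
\[
    \alpha u(q)+(1-\alpha)u(p)\leq0<\alpha u(q)+(1-\alpha)u(p').
\]
Then $qAp\preceq v\prec qAp'$, and again $p\prec p'$.

Comparing $\alpha\sup u$ with $-(1-\alpha)\inf u$ shows that either
$\overline r\geq\sup u$ or $\underline r\leq\inf u$. Consider the first case,
and take $p$ with $u(p)>\underline r$. By \eqref{eq:reach}, $q\prec p$ if
$u(q)<u(p)$, and $q\succ p$ if $u(q)>u(p)$. If $u(q)=u(p)$, mix $q$ with a
fixed consequence at which $u$ differs and let the weight on that consequence
tend to zero. This gives a weak ranking of $q$ and $p$, and exchanging their
roles gives the opposite one. So $q\sim p$, and $u$ supports $[p]$.

Since the risk preference is nonlinear, some consequence has
$u\leq\underline r$. For each $p$ as above there is therefore $p'$ with
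$\underline r<u(p')<u(p)$. The ray above $[p']$ is supported by $u$ and
contains $[p]$. Thus, in the first case,
\begin{equation}
    u(p)>\underline r\quad\Longrightarrow\quad[p]\in T^+.
    \label{eq:in-tail}
\end{equation}
Applied to the anchor, this gives $v\in T^+$. In the second case, the symmetric
argument from \eqref{eq:reach} gives $v\in T^-$. This proves (i).

Under the hypothesis of (ii), $A$ is not negligible. Suppose it is not
decisive. Since $v\notin T^-$, the first case applies. For $q$ of level $b$,
Lemma \ref{lem:bets} and $pAq\succ v$ give
$u(q)>-\alpha u(p)/(1-\alpha)\geq\underline r$. Then \eqref{eq:in-tail} puts
$b$ in $T^+$, a contradiction.
\end{proof}

\subsection{Auxiliary result for the reverse implication}

Sugeno models are also preserved by reversal. One replaces $m(A)$ by $m(A^c)$
and $V^\pm(x)$ by $-V^\mp(-x)$. By \eqref{eq:sugeno} and Proposition
\ref{prop:choquet}, the result is a Sugeno model for the reversed risk
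preference with the same $Q_m$ and $W$.

\begin{lemma}
\label{lem:model}
In a Sugeno model, $W(f)$ and $Q_m(f)$ compare in the same way with each level
in $J$, and
\begin{equation}
    \max\{W(f),b\}=V^+(f\vee b),
    \qquad
    \min\{W(f),a\}=V^-(f\wedge a).
    \label{eq:truncation}
\end{equation}
The relation represented by $W$ extends the risk preference and satisfies
Axioms \ref{ax:order}--\ref{ax:neutral} and \eqref{eq:median}.
\end{lemma}

\begin{proof}
Let $E=\{f\succ b\}$. There are $t,t'>b$ with $t'Eb\leq f\vee b\leq tEb$, and
\eqref{eq:compatible} reads
\begin{equation}
    V^+(tEb)=\max\{b,\min\{t,m(E)\}\}.
    \label{eq:tail-bet}
\end{equation}
Hence $V^+(f\vee b)>b$ if and only if $m(E)>b$, that is, if and only if
$Q_m(f)>b$. Together with its reversal, this proves the first sentence.

It follows that $W(p)=[p]$ for $p\in Z$ and that $W$ is monotone. For
$p\succeq j\succeq q$, the integral $Q_m(pAq)$ is the median in
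\eqref{eq:median}. If that median lies in $T^+$, then
$W(pAq)=V^+([p]Ab)=Q_m(pAq)$ by \eqref{eq:tail-bet}. The case of $T^-$ follows
by reversal. This proves \eqref{eq:median}.

\emph{Continuity.}
Write $h_\lambda=\lambda f+(1-\lambda)g$. By density and reversal, it suffices
to show that $\{\lambda:W(h_\lambda)>v\}$ is open for $v\in L^\circ$. For $v$
in a tail, use \eqref{eq:truncation} and the continuity of $V^\pm$. For
$v\in J$, the condition is $m(\{h_\lambda\succ v\})>v$. Since the acts have
finitely many values, $\{h_{\lambda'}\succ v\}$ contains $\{h_\lambda\succ v\}$
for $\lambda'$ near $\lambda$.

\emph{Neutrality.}
Let $h=\lambda f+(1-\lambda)g$ with $f,g$ comonotonic and $\lambda\in(0,1)$.
Again by density and reversal, it suffices to show, for $v\in L^\circ$, that
$W(f)>v$ and $W(g)>v$ imply $W(h)>v$.

If $v\in J$, the events $\{f\succ v\}$ and $\{g\succ v\}$ are nested. The
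smaller one has ordinal capacity above $v$, and $h\succ v$ on it by Lemma
\ref{lem:levels}(ii). So $W(h)>v$.

If $v\in T^-$, the profiles $f\wedge a$ and $g\wedge a$ are comonotonic, and
concavity of the minimum gives
\begin{equation}
    h\wedge a\geq\lambda(f\wedge a)+(1-\lambda)(g\wedge a).
    \label{eq:concave}
\end{equation}
Now apply \eqref{eq:threshold} to $V^-$.

If $v\in T^+$, put $z:=\lambda(f\vee b)+(1-\lambda)(g\vee b)$. Then $V^+(z)>v$
by \eqref{eq:threshold}. Let $E$ be the smaller of the nested events
$\{f\succ b\}$ and $\{g\succ b\}$. One of the two truncated profiles is bounded
above by a bet $tEb$, so \eqref{eq:tail-bet} gives $m(E)>v$. Then $V^+(tEb)>v$
for every $t>v$, and letting $t\downarrow v$ in \eqref{eq:threshold} gives
$\nu^+_v(E)=1$. By comonotonicity, every value of $z$ on $E$ exceeds every
value off $E$. On $E$ we have $z=u^+\circ h$, so $h\vee b\geq zEb$. By
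\eqref{eq:full-weight},
\begin{equation}
    C_{\nu^+_v}(h\vee b)\geq C_{\nu^+_v}(zEb)=C_{\nu^+_v}(z)>v.
    \label{eq:upper-mixture}
\end{equation}
Thus $W(h)>v$.
\end{proof}

\section{Proof of the main representation theorem}
\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Reverse implication.}
The axioms follow from Proposition \ref{prop:choquet} in the Choquet case and
from Lemma \ref{lem:model} in the Sugeno case. The cases are exclusive because
the risk preference is linear in the first and not in the second.

\emph{Forward implication: linear risk preference.}
Let an affine $u$ represent the risk preference, and put $I=u(Z)$. Each
$x\in X_I$ equals $u\circ f$ for some act $f$. Let $V(x)$ be the utility of a
consequence indifferent to $f$, which is well defined by Axiom
\ref{ax:monotone}. The axioms give the four properties in Proposition
\ref{prop:choquet}, and hence the representation, \eqref{eq:threshold}, and
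uniqueness of the family. Uniqueness of $u$ follows from Lemma
\ref{lem:separation}.

\emph{Forward implication: nonlinear risk preference.}
There are three steps.

\emph{Step 1: the tails.}
Suppose $T^+\neq\varnothing$. The linear case applies to the acts with values
in $Z^+$. It gives an implicit Choquet functional $V^+$, with family $\nu^+$,
such that $[g]=V^+(u^+\circ g)$ for those acts.

Fix an interior $v\in T^+$ with anchor $c$, and let $f$ be any act. For small
$\lambda>0$, the act $\lambda f+(1-\lambda)c$ has values in $Z^+$, because
$u^+(c)=v>b$. Lemma \ref{lem:anchor} and \eqref{eq:threshold} therefore give
\[
    f\succ v\iff C_{\nu^+_v}(u^+\circ f)>v.
\]
The right side implies $C_{\nu^+_v}(f\vee b)>v$. Conversely, suppose
$C_{\nu^+_v}(f\vee b)>v$, and let $E=\{f\succ b\}$. Then $pEb\succ v$ for a
best consequence $p$ of $f$. By Lemma \ref{lem:decisive}(ii), $E$ is decisive
at $v$. So $V^+(tEb)>v$ for all $t>v$, which gives $\nu^+_v(E)=1$. By
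\eqref{eq:full-weight}, $C_{\nu^+_v}(u^+\circ f)=C_{\nu^+_v}(f\vee b)>v$. Hence
\begin{equation}
    f\succ v\iff V^+(f\vee b)>v
    \qquad(v\in T^+\cap L^\circ).
    \label{eq:forward-tail}
\end{equation}
The functional $V^-$ is obtained by reversal.

\emph{Step 2: the ordinal capacity.}
Fix $j\in J$ and define, in $\bar L$,
\[
    m^+(A):=\sup_{p\succeq j}\,[pAj]\geq j,
    \qquad
    m^-(A):=\inf_{q\preceq j}\,[jAq]\leq j.
\]
Both are monotone in $A$. For every interior $v\geq j$,
\begin{equation}
    m^+(A)>v\iff A\text{ is decisive at }v.
    \label{eq:m-decisive}
\end{equation}
Indeed, decisiveness gives $pAj\succ v$ for $p\succ v$. Conversely, suppose
$pAj\succ v$. If $v\in J$, then $A$ is not negligible, and Lemma
\ref{lem:decisive}(i) applies. If $v\in T^+$, then $pAb\succ v$ by
monotonicity, and Lemma \ref{lem:decisive}(ii) applies.

At most one of $m^+(A)$ and $m^-(A)$ differs from $j$. This is clear if $j$ is
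a best or worst level. If $j$ is interior and $m^+(A)>j$, then $A$ is decisive
at $j$. Letting the prize on $A$ approach the anchor from above gives
$jAq\succeq j$ for all $q$, so $m^-(A)=j$.

Let $m(A)$ be whichever of the two differs from $j$, and let $m(A)=j$ if
neither does. Then $\max\{m,j\}=m^+$ and $\min\{m,j\}=m^-$, so $m$ is an
ordinal capacity. For the reversed relation, the same construction gives
$A\mapsto m(A^c)$.

\emph{Step 3: the representation.}
Let $v\in J$ be interior with $v\geq j$, and put $E=\{f\succ v\}$. If $E$ is
decisive at $v$, then $f\succeq pEq\succ v$, where $p$ is a worst consequence
of $f$ on $E$ and $q$ is a worst one overall. Otherwise $E$ is negligible, and
$f\preceq pEv\preceq v$ for a best consequence $p$ of $f$. By
\eqref{eq:m-decisive} and \eqref{eq:sugeno},
\begin{equation}
    f\succ v\iff Q_m(f)>v.
    \label{eq:forward-band}
\end{equation}

Next let $v\in T^+$ be interior and $p\succeq b$. By Lemma
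\ref{lem:decisive}(ii), $pAb\succ v$ if and only if $p\succ v$ and $A$ is
decisive at $v$. By \eqref{eq:m-decisive}, this is equivalent to $Q_m(pAb)>v$.
Both $[pAb]$ and $Q_m(pAb)$ are at least $b$, so they are equal. This is the
first condition in \eqref{eq:compatible}, and the second follows by reversal.

Thus $(m,V^+,V^-)$ is a Sugeno model. Let $W$ be its value. Lemma
\ref{lem:model}, \eqref{eq:forward-tail} and \eqref{eq:forward-band} show that,
for every interior $v\geq j$, we have $[f]>v$ if and only if $W(f)>v$. By
reversal, for every interior $v\leq j$, we have $[f]<v$ if and only if
$W(f)<v$. If $[f]\neq W(f)$, a level strictly between them would violate one of
these statements. So $W(f)=[f]$.

For uniqueness, Lemma \ref{lem:model} shows that any representing model has
$W(f)=[f]$. Then \eqref{eq:truncation} determines $V^\pm$, and
\eqref{eq:median} determines $m$.
\end{proof}

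\section{Proofs of the remaining results}
\label{app:remaining}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Suppose $x$ violates \eqref{eq:no-crossing} at $v<w$, so that
$C_{\nu_v}(x)\leq v$ and $C_{\nu_w}(x)\geq w$. Choose $[\ell,k]\subseteq I$
containing the values of $x$, with $\ell<v<w<k$. Then $x$ is a convex
combination of bets $kA_i\ell$ along a finite chain of events that includes
$\varnothing$ and $S$. Both integrals are affine in the weights. Maximize
$C_{\nu_w}$ over the simplex of weights, subject to $C_{\nu_v}\leq v$. The
maximum is attained at an extreme point, which has at most two positive
weights. So a mixture of two nested bets also violates \eqref{eq:no-crossing}.
This proves the first statement. It also shows that every violation occurs on a
compact subinterval, so (iv) follows from (i).

For (i), put $\phi_A(v):=\nu_v(A)-v$. Condition (a) is \eqref{eq:no-crossing}
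for $x=\1_A$. For (b), take $v<w$ in the domain of $R_{A,B}$ and choose
$\lambda$ with $\lambda\phi_B(w)+(1-\lambda)\phi_A(w)=0$. Applying
\eqref{eq:no-crossing} to $\lambda\1_B+(1-\lambda)\1_A$ gives
$R_{A,B}(v)>(1-\lambda)/\lambda=R_{A,B}(w)$.

Conversely, assume (a) and (b), and suppose \eqref{eq:no-crossing} fails. By
the first paragraph, there are $A\subseteq B$, $v<w$ and $\lambda\in[0,1]$ with
\[
    \lambda\phi_B(w)+(1-\lambda)\phi_A(w)\geq0
    \geq\lambda\phi_B(v)+(1-\lambda)\phi_A(v).
\]
By (a), $0<\lambda<1$. Since $\phi_A\leq\phi_B$, we have $\phi_B(w)\geq0$.
Using (a) and the display alternately gives $\phi_B(v)>0$, then $\phi_A(v)<0$,
then $\phi_A(w)<0$, and then $\phi_B(w)>0$. So $v$ and $w$ lie in the domain of
$R_{A,B}$, and $R_{A,B}(w)\geq(1-\lambda)/\lambda\geq R_{A,B}(v)$. This
contradicts (b).

For (ii), suppose $\nu_w(A)>0$ and apply \eqref{eq:no-crossing} to
$(w/\nu_w(A))\1_A+\varepsilon\1$. Take $\varepsilon=0$ if $0\in I$, and let
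$\varepsilon\downarrow0$ otherwise. This gives the stated inequalities.
Conversely, they imply
\[
    \frac{C_{\nu_v}(x)}{v}-\frac{C_{\nu_w}(x)}{w}
    =\int_0^\infty\Bigl(\frac{\nu_v(\{x>t\})}{v}
    -\frac{\nu_w(\{x>t\})}{w}\Bigr)dt>0
\]
whenever $C_{\nu_w}(x)\geq w$. Indeed, the integrand is nonnegative, and it is
positive for small $t$. When $0\notin I$, this is because $\{x>t\}=S$. When
$0\in I$, it is because $\nu_w(\{x>t\})>0$.

For (iii), a nonincreasing family has $C_{\nu_v}\geq C_{\nu_w}$, which gives
\eqref{eq:no-crossing}. Conversely, apply \eqref{eq:no-crossing} to
$w\1+t(\1_A-\nu_w(A)\1)$. Then $w+t(\nu_v(A)-\nu_w(A))>v$ for all $t>0$, so
$\nu_v(A)\geq\nu_w(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
\emph{Part (i).}
Write $V=V_\nu$ and suppose Axiom \ref{ax:strict} holds. If
$\nu_v(A)<r<\nu_{v-}(A)$, the profile \eqref{eq:test} satisfies
$C_{\nu_v}(x_{A,r})<v<C_{\nu_{v-}}(x_{A,r})$. These inequalities survive a
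slight mixture with a constant above $v$. By \eqref{eq:threshold} and
\eqref{eq:left-threshold}, both the profile and the mixture have value $v$,
contrary to the axiom. So the family is continuous.

If $V(tA\ell)>\ell$ for some $t$, mixing with $\ell\1$ gives
$V((\ell+\varepsilon)A\ell)>\ell$ for all small $\varepsilon>0$. For each such
$\varepsilon$, \eqref{eq:threshold} gives $\varepsilon\nu_v(A)>v-\ell$ for $v$
near $\ell$. This is the first endpoint condition. The second follows by
reversal.

Conversely, assume the conditions. By continuity of the family, $V(x)-v$ and
$C_{\nu_v}(x)-v$ have the same sign for every $v\in I^\circ$. Let $z$ be a
proper mixture of comonotonic $x,y$ with $V(x)>V(y)$. If $V(y)$ is interior,
comonotonic affinity gives $V(z)>V(y)$. If $V(y)=\ell$, put $E=\{x>\ell\}$.
Then $V((\max x)E\ell)\geq V(x)>\ell$, so $\nu_v(E)/(v-\ell)\to\infty$. Hence
$V(tE\ell)>\ell$ for all $t>\ell$, and $z$ dominates one such bet. The
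inequality $V(z)<V(x)$ follows by reversal.

\emph{Part (ii).}
Suppose Axiom \ref{ax:strict} holds. It then holds for constants and, by
restriction to $Z^\pm$, for $V^\pm$. The band contains an interior level. If it
consisted of the worst level alone, nonlinearity would give $q$ with
$u^+(q)<b$. A slight mixture of $q$ with a better consequence would remain at
level $b$, contrary to the axiom. The best level is excluded by reversal.

Fix an interior $j\in J$, and suppose some $m(A)$ is interior. Choose $p$ above
and $q$ below both $j$ and $m(A)$. By \eqref{eq:median}, the bet $pAq$ and its
slight mixtures with $p$ all have level $m(A)<[p]$. This contradicts the axiom,
so $m$ takes only the extreme values.

Conversely, assume the conditions. Let $h$ be a proper mixture of comonotonic
acts $f\succ g$, and put $v=[g]$. By reversal, it suffices to show that
$h\succ v$.

If $v\in J$, both $\{f\succ v\}$ and $\{g\succeq v\}$ have ordinal capacity
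$\max\bar L$. This follows from \eqref{eq:sugeno}, except that when $v$ is the
worst level the second event is simply $S$. The two events are nested. On the
smaller one $h\succ v$, by betweenness for constants. So $W(h)>v$.

If $v\in T^-$, use \eqref{eq:concave} and Axiom \ref{ax:strict} for $V^-$. If
$v\in T^+$, define $z$ and $E$ as in the proof of Lemma \ref{lem:model}. Axiom
\ref{ax:strict} for $V^+$ gives $V^+(z)>v$. Also $m(E)>b$, so
$m(E)=\max\bar L>v$. Hence \eqref{eq:upper-mixture} applies, and $W(h)>v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ozbek}]
Under (i), the single-crossing lemma of \citet[Appendix A]{Ozbek2026a} states
that $C_{\nu_v}(x)-v$ is positive below the root and negative above it, for
every $x\neq\mathbf0,\1$. This gives \eqref{eq:no-crossing}, which is trivial
for $\mathbf0$ and $\1$, and hence (a) and (b). Applying the same lemma to
$\varepsilon\1_A$ near $v=0$, and to $\1-\varepsilon\1_{A^c}$ near $v=1$, gives
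the two limits.

Under (ii), the family is admissible by Theorem \ref{thm:explicit}. The limits
give $V_\nu(\varepsilon\1_A)>0$ and $V_\nu(\1-\varepsilon\1_{A^c})<1$ for all
$\varepsilon\in(0,1]$ and $A\neq\varnothing,S$. By monotonicity,
$0<V_\nu(x)<1$ for $x\neq\mathbf0,\1$. By \eqref{eq:threshold} and
\eqref{eq:left-threshold}, $V_\nu(x)$ is the only root.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eu}]
Suppose the Sugeno case holds, and fix $j\in J$. Under (i), \eqref{eq:median}
puts $m(A)$ strictly between $[q]$ and $[p]$ whenever $p\succeq j\succeq q$ and
$p\succ q$. If $j$ is not the best level, taking $q\sim j$ gives $j<m(A)<[p]$
for all $p\succ j$. This fails for $[p]=m(A)$. If $j$ is the best level, argue
by reversal. Under (ii), \eqref{eq:median} gives
$m(A)=[\overline pA\underline p]\in L^\circ$, contrary to Proposition
\ref{prop:strict}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
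If $V_\nu(x+t\1)>v+t$, then $C_{\nu_{v+t}}(x)>v$. Theorem
\ref{thm:explicit}(iii) gives $C_{\nu_v}(x)>v$, so $V_\nu(x)>v$. This proves
the inequality. If equality always holds, then $C_{\nu_{v+t}}(x)>v$ is
equivalent to $C_{\nu_v}(x)>v$, and the test profiles \eqref{eq:test} give
$\nu_{v+t}=\nu_v$. A constant family gives a Choquet integral, for which
equality holds.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:bounded}]
Let $x$ take values in $[\ell,k]\subseteq I$, with $\ell<k$. The pair
$(C_{\nu_v}(x),C_{\nu_w}(x))$ is the average, over $t\in[\ell,k]$, of the
corresponding pairs for the nested bets $k\{x>t\}\ell$. An average of points in
the plane lies in their convex hull. Some finite mixture of these bets
therefore has the same pair of integrals, so \eqref{eq:no-crossing} holds for
$x$. The map $v\mapsto C_{\nu_v}(x)$ is right-continuous by dominated
convergence. Step 1 of the proof of Proposition \ref{prop:choquet} now applies
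unchanged.
\end{proof}

\end{document}
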